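\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof of the Capacity of the Covert Queueing Channel in FCFS Schedulers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users who share a first come first served (FCFS) scheduler can communicate through the delays that one imposes on the other. Ghassami and Kiyavash expressed the capacity of this covert queueing channel as an optimization problem with numerical value $0.8114$ bits per time slot. We give a short proof of their theorem. One bound on a geometric sum both solves the optimization problem and yields the converse. For achievability, we stop a random input when the queue empties and apply the pigeonhole principle. The proof shows that the capacity is exactly $-2\log_2 z$, where $z$ is the real root of $z^2+z^3=1$, and that every smaller rate is achievable with zero error and a bounded queue.
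\end{abstract}

\section{Introduction}

Users who are forbidden to exchange data may still share a router, a link or a processor. If their packets wait in a common queue, one user can signal by varying his traffic, and another can read the signal by timing his own packets. This is known as a covert queueing channel (CQC). Its capacity measures how fast secrets can cross a boundary that was meant to isolate the users.

The main theorem of Ghassami and Kiyavash \cite[Theorem~1]{GK} determines this capacity for two users of a deterministic FCFS scheduler. The difficulty is that both users draw on the same service. Frequent probing sharpens the receiver's view but leaves less room for the sender, and a converse has to cover every mixture of spacings between probes.

In this paper, we handle all spacings at once by charging one unit for each time slot and one unit for each packet. A stable transmission over $n$ slots then costs at most $2n$ on average. We give an observation of cost $c$ the weight $z^c$, where $z^2+z^3=1$. For every spacing, the weights of the possible observations add up to at most $1$, which gives the converse. For spacings $1$ and $2$ they add up to exactly $1$, which gives the code.

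Section \ref{sec:related} discusses earlier work and Section \ref{sec:system} fixes the model. The theorem is stated and proved in Section \ref{sec:two}, and Section \ref{sec:conclusion} concludes.

\section{Related Works}
\label{sec:related}

Gong and Kiyavash \cite{Gong} analyzed the FCFS side channel, in which the observed user does not cooperate. They used the facts that a probe's delay reveals the queue length and that only the packet counts between probes can be learned. We use both.

The capacity of the covert channel was presented in \cite{GGK} and proved in detail in \cite{GK}. We know of no other derivation. The converse in \cite{GK} takes six lemmas. They describe a maximum entropy function $\tilde H$ through tilted distributions and a Legendre--Fenchel transform, establish its joint concavity and its symmetry, and use these properties to reduce an arbitrary mixture of spacings to the spacings $1$ and $2$. The remaining problem is solved numerically. Achievability is shown with random codebooks, under the assumption that the queue is not empty. Our proof needs none of these steps. We do take from \cite{GK} the two-phase probe stream and the mapping of symbols to packets, and our two input distributions are the exact forms of those computed there.

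Weighting a symbol exponentially in its cost is the classical method for noiseless channels with letters of unequal duration, due to Shannon \cite{Shannon}, Marcus \cite{Marcus} and Krause \cite{Krause}. We derive an entropy bound from such weights as B\"ocherer et al.\ do in \cite[Lemma~1]{Bocherer}. Capacities given by roots of polynomials are also known for other timing channels \cite{Millen,MM,KP}, and the capacity of the round robin CQC is the logarithm of the golden ratio \cite{Millen,GYK}. What we add is a cost that works for all spacings in the FCFS queue, and the stopping argument that turns the weights into a code.

\section{System Description}
\label{sec:system}

We use the model of \cite{GK}. Time slots are numbered $0,1,2,\dots$. At the start of each slot, the encoder $U_e$ and the decoder $U_d$ may each add one packet to a common FCFS queue. If both do, the packet of $U_d$ goes first. If the queue is then nonempty, its first packet departs at the end of the slot. The queue is initially empty.

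To convey a message $W$, uniform on $\{1,\dots,M\}$, user $U_e$ sends packets according to a binary codeword of length $n$. In the same $n$ slots, $U_d$ sends a \textit{probe stream} agreed on in advance.\footnote{The theorem is unaffected by a random probe stream independent of $W$: condition on it and average \eqref{eq:converse}. It is also unaffected by a fixed, known initial backlog: this adds at most $H(q_1)\le\log(n+1)$ to the bound \eqref{eq:converse}, and our code can wait for the backlog to clear.} He forms an estimate $\hat W$ from the departure times of his own packets. Logarithms are to base $2$, and our notation is as follows.
\begin{itemize}
\item $A_1<\dots<A_m$ are the arrival times of the probes, and $D_1,\dots,D_m$ are their departure times. We put $A_{m+1}=n$.
\item $\tau_i=A_{i+1}-A_i$ is the length of the $i$-th \textit{interval} $[A_i,A_{i+1})$. Thus $\sum_i\tau_i\le n$.
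\item $X_i\in\{0,\dots,\tau_i\}$ is the number of packets that $U_e$ sends in this interval, and $X^m=(X_1,\dots,X_m)$.
\item $q_i$ is the queue length just before the arrivals at time $A_i$.
\item $r_d=m/n$ is the packet rate of $U_d$, and $r_e$ is that of $U_e$, averaged over the messages. Thus $\sum_i\mathbb E[X_i]\le nr_e$.
\end{itemize}

\begin{definition}
\label{def:cap}
A rate $R$ is achievable if there are codes of lengths $n\to\infty$ with $\liminf(\log M)/n\ge R$ and $P_e=P(\hat W\ne W)\to0$ that satisfy the stability condition
\begin{equation}
\label{eq:stable}
r_e+r_d\le1+o(1).
\end{equation}
The capacity $C$ is the supremum of the achievable rates.
\end{definition}

Our codes will in fact have $r_e+r_d<1$ and deliver every message by time $n$. In \cite{GK}, $n$ is also described as the average time needed to receive a message. The Appendix shows that this reading gives the same capacity.

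A single user cannot build up a backlog, so $q_1=0$. For $1\le i\le m$ we have
\begin{align}
D_i&=A_i+q_i+1,\label{eq:delay}\\
q_{i+1}&=\max\{q_i+1+X_i-\tau_i,\,0\}.\label{eq:queue}
\end{align}
Equation \eqref{eq:delay} holds because the $i$-th probe has $q_i$ packets ahead of it. Equation \eqref{eq:queue} is a form of Lindley's recursion. In the $i$-th interval, the scheduler has $\tau_i$ slots for $q_i+1+X_i$ packets. If it is busy in all of them, then $q_{i+1}=q_i+1+X_i-\tau_i$. If it idles in one, no backlog forms in the rest of the interval, where only $U_e$ sends. In that case $q_{i+1}=0$ and $q_i+1+X_i<\tau_i$.

\section{Two-user Case}
\label{sec:two}

Let $z=0.754877\ldots$ be the unique root in $(0,1)$ of
\[
z^2+z^3=1,
\]
and put $\theta=-\log z$. We prove \cite[Theorem~1]{GK}, together with the exact value of the capacity.

\begin{theorem}
\label{thm:main}
The two-user FCFS channel has capacity $C=2\theta\approx0.8114$ bits per time slot. This number is the value of the problem
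\begin{equation}
\label{eq:opt}
\begin{aligned}
&\max_{\alpha,\gamma_1,\gamma_2}\ \alpha\tilde H(\gamma_1,1)+(1-\alpha)\tilde H(\gamma_2,\tfrac12)\\
&\ \text{s.t.}\quad\alpha(\gamma_1+1)+(1-\alpha)(\gamma_2+\tfrac12)=1,
\end{aligned}
\end{equation}
where $0\le\alpha\le1$, $0\le\gamma_1,\gamma_2\le\frac12$, and
\[
\tilde H(\gamma,\tfrac1k)=\frac1k\max_{\substack{X\in\{0,\dots,k\}\\ \mathbb E[X]=k\gamma}}H(X).
\]
\end{theorem}

The proof uses the strong law of large numbers and two textbook inequalities \cite[Chapter~2]{CT}. Fano's inequality gives $(1-P_e)\log M-1\le I(W;\hat W)$. Gibbs' inequality states that $H(V)\le\mathbb E[-\log Q(V)]$ whenever the positive weights $Q(v)$ have sum at most $1$, with equality if $Q$ is the distribution of $V$.

An interval of length $\tau$ in which $U_e$ sends $x$ packets uses $\tau$ slots and $1+x$ packets. We give it the weight
\[
P_\tau(x)=z^{\tau+1+x},\qquad x\in\{0,\dots,\tau\}.
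\]

\begin{lemma}
\label{lem:weights}
For every integer $\tau\ge1$, the weights $P_\tau$ have sum at most $1$. For $\tau\in\{1,2\}$, the sum equals $1$.
\end{lemma}
\begin{proof}
The sum is $S_\tau=z^{\tau+1}+\dots+z^{2\tau+1}$. We have $S_1=z^2+z^3=1$ and
\[
S_{\tau+1}-S_\tau=z^{2\tau}(z^2+z^3)-z^{\tau+1}=z^{2\tau}-z^{\tau+1},
\]
which is zero for $\tau=1$ and negative for $\tau\ge2$.
\end{proof}

By Gibbs' inequality, every random variable $X$ with values in $\{0,\dots,\tau\}$ therefore satisfies
\begin{equation}
\label{eq:entropy}
H(X)\le\theta\,(\tau+1+\mathbb E[X]),
\end{equation}
with equality if $\tau\in\{1,2\}$ and $X\sim P_\tau$.

This solves \eqref{eq:opt}. By \eqref{eq:entropy}, $\tilde H(\gamma,\frac1k)\le\theta+\theta(\gamma+\frac1k)$, so the constraint bounds the objective by $2\theta$. Equality holds when $\gamma_1$ and $2\gamma_2$ are the means of $P_1$ and $P_2$, that is,
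\[
\gamma_1=z^3\approx0.430,\qquad\gamma_2=\tfrac12z^4+z^5\approx0.407.
\]
Both lie in $(0,\frac12)$, since $P_1$ and $P_2$ are positive and strictly decreasing. Hence $\gamma_2+\frac12<1<\gamma_1+1$, and some $\alpha\in(0,1)$ meets the constraint (namely $\alpha\approx0.177$). So the value of \eqref{eq:opt} is $2\theta$. It remains to show that $C=2\theta$.

\subsection{Converse}

By \eqref{eq:delay} and \eqref{eq:queue}, everything that $U_d$ observes is a function of $X^m$, so $I(W;\hat W)\le H(X^m)$. Fano's inequality and \eqref{eq:entropy} give
\begin{equation}
\label{eq:converse}
\begin{aligned}
(1-P_e)\log M-1&\le\sum_{i=1}^mH(X_i)\\
&\le\theta\sum_{i=1}^m(\tau_i+1+\mathbb E[X_i])\\
&\le\theta n(1+r_d+r_e).
\end{aligned}
\end{equation}
Dividing by $n$ and using \eqref{eq:stable}, we obtain $C\le2\theta$.

\subsection{Achievability}
\label{sec:ach}

We fill the queue using intervals of length $1$, and then use intervals of length $2$ until it is empty.

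\medskip\noindent
\textbf{Generating the codebook:}
Fix an integer $a\ge2$. Let $\tau_i=1$ for $i\le a$ and $\tau_i=2$ for $i>a$. Draw $x_1,x_2,\dots$ independently with $x_i\sim P_{\tau_i}$, as Lemma \ref{lem:weights} permits, and set
\[
s_j=\sum_{i=1}^j(1+x_i-\tau_i).
\]
Stop at the first $m\ge a$ with $s_m=0$. We call $(x_1,\dots,x_m)$ the \textit{outcome} and $\ell=\sum_{i\le m}\tau_i=2m-a$ its \textit{duration}.

The first $a$ steps of the walk $s_j$ are nonnegative. The later steps are i.i.d.\ on $\{-1,0,1\}$ with mean $z^5-z^3<0$. By the law of large numbers the walk tends to $-\infty$ almost surely, and it cannot jump over $0$. Hence we stop with probability $1$, and $s_j\ge0$ for all $j\le m$.

Since $s_m=0$, an outcome of duration $\ell$ has $\sum_{i\le m}(1+x_i)=\ell$. Its probability is therefore
\[
\prod_{i=1}^mz^{\tau_i+1+x_i}=z^{2\ell}.
\]
Let $M_\ell$ be the number of outcomes of duration $\ell$. Then
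\[
\sum_{\ell\ge a}M_\ell\,z^{2\ell}=1>\sum_{\ell\ge a}\frac1{\ell^2},
\]
so for some $\ell\ge a$,
\begin{equation}
\label{eq:count}
\log M_\ell\ge2\theta\ell-2\log\ell.
\end{equation}
The codebook consists of all outcomes of this duration. They have the same $m=(\ell+a)/2$, so one probe stream serves for all of them.

\medskip\noindent
\textbf{Encoding:}
To send $(x_1,\dots,x_m)$, user $U_e$ issues a packet in each of the first $x_i$ slots of the $i$-th interval.

\medskip\noindent
\textbf{Decoding:}
User $U_d$ sends a probe at the start of each of the $m$ intervals. As $s_j\ge0$, recursion \eqref{eq:queue} gives $q_{j+1}=s_j$ for all $j\le m$. In particular $q_{m+1}=0$, so the queue is empty at time $\ell$ for every message. The decoder reads $q_1,\dots,q_m$ from \eqref{eq:delay} and recovers every $x_i=q_{i+1}-q_i+\tau_i-1$ without error.

\medskip
For a given length $n$, use this code $\lfloor n/(\ell+1)\rfloor$ times, with one idle slot after each use, and leave the remaining slots idle. Each use carries exactly $\ell$ packets and ends with an empty queue. Thus $P_e=0$, the queue length never exceeds $\ell$, and $r_e+r_d\le\ell/(\ell+1)<1$. Letting $n\to\infty$, we get from \eqref{eq:count}
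\[
C\ge\frac{2\theta\ell-2\log\ell}{\ell+1}.
\]
Since $\ell\ge a$ and $a$ is arbitrary, $C\ge2\theta$. This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Conclusion}
\label{sec:conclusion}

We derived the capacity of the two-user FCFS covert queueing channel from the inequality $z^{\tau+1}+\dots+z^{2\tau+1}\le1$. Its two equality cases explain why probes spaced by one or two slots suffice. The proof also shows that the capacity is unchanged if one demands zero error and a bounded queue. The extension in \cite[Section~V]{GK}, in which a third user makes the channel noisy, is a separate result and is not treated here.

\appendix[Average Decoding Time]

This appendix is not needed under Definition \ref{def:cap}. Suppose instead that the streams may have any length, that \eqref{eq:stable} is dropped, and that $U_d$ must decide at a random time $T$ with $\mathbb E[T]\le n$, using the departures seen up to then. The codes of Section \ref{sec:ach} qualify, so only the converse has to be checked.

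Let $K\le T$ be the number of probes that have departed by time $T$. By \eqref{eq:delay} and \eqref{eq:queue}, the decoder's observations are a function of $V=(T,K,X_1,\dots,X_{K-1})$. The first $K-1$ intervals end by time $T$, and their packets are all served before the $K$-th probe. Hence $\sum_{i<K}\tau_i\le T$ and $\sum_{i<K}(1+X_i)\le T$. Give the possible values of $V$ the weights
\[
Q(t,k,x_1,\dots,x_{k-1})=\frac1{(t+2)^3}\prod_{i<k}P_{\tau_i}(x_i).
\]
By Lemma \ref{lem:weights}, their sum is at most $\sum_{t\ge0}(t+1)/(t+2)^3<1$. The inequalities of Fano, Gibbs and Jensen now give
\[
\begin{aligned}
(1-P_e)\log M-1\le H(V)&\le\mathbb E[2\theta T+3\log(T+2)]\\
&\le2\theta n+3\log(n+2),
\end{aligned}
\]
so the capacity is again $2\theta$.

\end{document}
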